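\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cEnd}{\mathcal{E}nd}
\newcommand{\cHom}{\mathcal{H}om}
\newcommand{\cTor}{\mathcal{T}or}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\str}{\mathrm{str}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\bch}{\overline{\mathrm{ch}}}
\newcommand{\td}{\mathrm{td}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
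\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\AAA}{\mathbb{A}}
\newcommand{\Om}{\Omega^{\bullet}}

\begin{document}
\title[An elementary proof of HRR for matrix factorizations]{An elementary proof of Hirzebruch-Riemann-Roch for global matrix factorizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of B.~Kim's Hirzebruch-Riemann-Roch formula for global matrix factorizations.
We degenerate the Hom complex to its cohomology sheaves, and then use the involution of $X\times X$ to reduce to the structure sheaf of a point.
No Riemann-Roch theorem, abstract or classical, is assumed.
\end{abstract}

\maketitle

\section{Introduction}\label{sec: intro}

Fix a nonsingular variety $X$ of dimension $n$ over a field $k$ of characteristic zero, and a regular function $w$ on $X$.
The grading group $\GG$ is $\ZZ/2$; when $w=0$ we also allow $\GG=\ZZ$.
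A matrix factorization of $w$ is a pair $(E,\delta)$, where $E$ is a $\GG$-graded vector bundle and $\delta$ is an endomorphism of degree $1$ with square $w$.
Its categorical Chern character, transported by the Hochschild-Kostant-Rosenberg isomorphism, is a class
\[ \ch(E)\in \HH^0(X,(\Om_X,-dw)),\qquad \Om_X=\textstyle\bigoplus_p\Omega^p_X[p]. \]
Our purpose is to give a simpler proof of the following theorem.

\begin{Thm}[{Kim \cite[Theorem 1.1]{Kim}}]\label{thm: main}
Suppose that the critical locus $Z$ of $w$ is proper over $k$ and is a subset of $w^{-1}(0)$.
Then any two matrix factorizations $P$, $Q$ of $w$ satisfy
\begin{equation}\label{eqn: main}
\sum_{i\in\GG}(-1)^i\dim\RR^i\Hom(P,Q)=(-1)^{\binom{n+1}{2}}\int_X\ch(P)^{\vee}\wedge\ch(Q)\wedge\td(X).
\end{equation}
\end{Thm}

The symbols have the same meaning as in \cite{Kim}.
On the left, $\RR^i\Hom(P,Q)=\HH^i(X,P^\vee\ot Q)$.
On the right, $\vee$ multiplies $p$-forms by $(-1)^p$, and $\td(X)\in\bigoplus_pH^p(X,\Omega^p_X)$ is the Todd class.
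The complex $(\Om_X,dw)$ is exact off $Z$, so $\ch(P)^\vee$ lifts uniquely to cohomology with supports in $Z$.
The integrand therefore lies in $\HH^0_Z(X,(\Om_X,0))$.
The symbol $\int_X$ applies the trace of Grothendieck duality to its component in $H^n_Z(X,\Omega^n_X)$.

We will see that $\ch(P)^\vee\wedge\ch(Q)$ is the Chern character with supports $\ch_Z$ of the complex $P^\vee\ot Q$; see Definition~\ref{def: ch}.
This removes $w$ from the problem, and leaves us with the following statement.

\begin{Thm}\label{thm: per}
Let $Z\subset X$ be a closed subset which is proper over $k$, and let $E$ be a $\ZZ/2$-graded complex of vector bundles which is exact off $Z$. Then
\[ \dim\HH^0(X,E)-\dim\HH^1(X,E)=(-1)^{\binom{n+1}{2}}\int_X\ch_Z(E)\wedge\td(X). \]
\end{Thm}

Let $\varepsilon(E)$ be the difference of the two sides.
A family over $\AAA^1$ shows that $\varepsilon(E)$ depends only on the cohomology sheaves of $E$.
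For a subvariety $V\subset Z$, the involution of $X\times X$ gives $\varepsilon(\cO_V)=2^{-\dim V}\varepsilon(\cO_V)$, up to contributions from smaller subvarieties.
By induction only points remain, and they produce the sign.

We use the following known descriptions of $\ch$ and $\int_X$.
Choose a finite ordered affine open covering $\{U_i\}$ of $X$ and connections $\nabla_i$ on $E|_{U_i}$.
By \cite[Theorem 1.1]{CKK} at $u=0$ (see also \cite{KP, Platt}), $\ch(E)$ is the class of the \v{C}ech cocycle
\begin{equation}\label{eqn: cech}
\str\, e^{-R},\qquad R:=([\nabla_i,\delta])_i+(\nabla_i-\nabla_j)_{i<j}.
\end{equation}
The traces $H^n_Z(X,\Omega^n_X)\to k$, for $Z$ proper, have the following standard properties; see \cite{Lip}.
\begin{itemize}
\item[(T1)] They are compatible with enlarging $Z$ and with extending $k$.
\item[(T2)] When $Z$ is a rational point, the trace is the residue at that point, up to a sign depending only on $n$. In particular it is invariant under \'etale maps of pointed varieties.
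\item[(T3)] On $\PP^n$, with its standard covering and $z_j=x_j/x_0$, the \v{C}ech $n$-cocycle $\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}$ has trace $1$. This is the normalization of \cite[\S~3.6]{Kim}.
\end{itemize}

We now compare with earlier work.
For an isolated singularity, formula \eqref{eqn: main} is due to Polishchuk -- Vaintrob \cite{PV}.
Kim derives the general case from Shklyarov's abstract formula \cite{Shk} by computing the canonical pairing on Hochschild homology; see \cite{CKS} for stacks.
That proof needs the smoothness of the dg category, K\"unneth compatibilities in Hochschild homology, Serre duality, deformation to the normal cone, and relative pushforwards built from compactifications and resolution of singularities.
We need none of these.
Kim's method also yields the whole pairing, the Cardy condition and a Grothendieck-Riemann-Roch theorem, which we do not treat.

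The closest work in outline is that of Shoemaker \cite{Sho}, who proves a topological analogue of \eqref{eqn: main} for quasi-projective complex varieties.
He too passes through Riemann-Roch for the two-periodic complex $P^\vee\ot Q$, which he obtains from topological $K$-theory and the theorem of Baum -- Fulton -- MacPherson.
The idea of proving Riemann-Roch by permuting the factors of a power of $X$ is Nori's \cite{Nori}, and \S~\ref{sub: swap} is a version of it with supports.
Lemma~\ref{lem: loc} is a case of the usual localization theorem; compare \cite{BFQ}.
Brown -- Miller -- Thompson -- Walker \cite{BMTW} define Adams operations on matrix factorizations by permuting tensor factors.
A deformation of a two-periodic complex to a bounded one appears in Oh -- Sreedhar \cite[\S~2]{OS}, and a localized Chern character formula appears in \cite[\S~6.2]{CKK}.
The calculus in \S~\ref{sec: ch} is that of Quillen's superconnections \cite{Qui}, carried out in an algebraic Dolbeault complex as in \cite[\S~4.1]{BD}.

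\medskip

\noindent{\em Conventions}: Varieties are separated, but need not be quasi-projective.
Reducing degrees modulo $2$ changes neither side of \eqref{eqn: main}, so we take $\GG=\ZZ/2$ from now on.
The hypercohomology of a $\ZZ/2$-graded complex is that of the corresponding two-periodic complex.
Tensor products, duals and commutators obey the Koszul sign rule.
A connection preserves the grading of the bundle, and so is an odd operator.
As in \cite{CKK}, the \v{C}ech factor is written on the right.
Thus the \v{C}ech differential carries a sign $-1$ on cochains with odd values, and
\[ (ab)_{i_0\dots i_r}=(-1)^{q|b|}a_{i_0\dots i_q}b_{i_q\dots i_r} \]
if $a$ has \v{C}ech degree $q$ and the values of $b$ have parity $|b|$.

\section{Chern characters with supports}\label{sec: ch}

In this section $w$ is any function, $Z\subset X$ is any closed subset, and $\ch$ is defined by \eqref{eqn: cech}.

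\subsection{The exponential class}
For a matrix factorization $E$ of $w$ put
\[ \cC_E:=(\Om_X,-dw)\ot\cEnd(E). \]
The \v{C}ech complex of $\cC_E$ has differential $D-dw$, where $D$ is the sum of $[\delta,\cdot\,]$ and the \v{C}ech differential.
The operator $D$ is a derivation of square zero.
In $DR$ the terms of positive \v{C}ech degree cancel, and $[\delta,[\nabla_i,\delta]]=[w,\nabla_i]=-dw$.
Since $dw$ is central, we get
\begin{equation}\label{eqn: bianchi}
DR=-dw,\qquad De^{-sR}=s\,dw\,e^{-sR}\quad\text{for scalars } s.
\end{equation}
Hence $e^{-R}$ defines a class $\kappa(E)\in\HH^0(X,\cC_E)$, whose supertrace is $\ch(E)$.

The \v{C}ech product is not commutative, so a second representative will be useful.
A nonsingular variety has an ample family of line bundles \cite[II, 2.2.7.1]{SGA6}.
Consequently every coherent sheaf on it is a quotient of a vector bundle.
Moreover, by the Jouanolou -- Thomason lemma \cite[Proposition 4.4]{Wei}, there is a torsor $\pi:Y\to X$ under a vector bundle with $Y$ affine.
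Let
\[ (\cA,\bar\partial):=\pi_*(\cO_Y\to\Omega^1_{Y/X}\to\Omega^2_{Y/X}\to\cdots). \]
This is a graded commutative dg $\cO_X$-algebra.
By the polynomial Poincar\'e lemma, $\cO_X\to\cA$ is locally an $\cO_X$-linear homotopy equivalence.
So tensoring with $\cA$ does not change hypercohomology.

An {\em $\cA$-connection} on $E$ is a $k$-linear map $\nabla:E\to\cA^0\ot\Omega^1_X\ot E$ satisfying the Leibniz rule.
One exists, because the obstruction lies in the first cohomology of a coherent sheaf on the affine scheme $Y$.
Its {\em curvature}
\[ R_\nabla:=[\nabla,\delta]+\bar\partial\circ\nabla \]
is an even global section of $\cA\ot\Omega^1_X\ot\cEnd(E)$.

\begin{lemma}\label{lem: model}
The global section $e^{-R_\nabla}$ of $\cA\ot\cC_E$ represents $\kappa(E)$. In particular $\kappa(E)$ is independent of all choices.
\end{lemma}

\begin{proof}
We work in the \v{C}ech complex of $\cA\ot\cC_E$ and include $\bar\partial$ in $D$.
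The odd cochain $b:=(\nabla-\nabla_i)_i$ satisfies $R+Db=R_\nabla$.
Equations \eqref{eqn: bianchi} hold for $R_t:=R+tDb$ as well. Therefore
\begin{align*}
-\frac{d}{dt}e^{-R_t}&=\int_0^1e^{-sR_t}(Db)\,e^{-(1-s)R_t}\,ds\\
&=(D-dw)\int_0^1e^{-sR_t}\,b\,e^{-(1-s)R_t}\,ds .
\end{align*}
All expressions are polynomial in $s$ and $t$, since $R_t^{n+1}=0$. Now integrate over $0\le t\le1$.
\end{proof}

\subsection{Supports}
If a complex of sheaves $\cC$ is exact off $Z$, then $\HH^*_Z(X,\cC)=\HH^*(X,\cC)$.
Any chain map $\phi:\cC\to\cC'$ then induces a map $\phi_Z:\HH^*(X,\cC)\to\HH^*_Z(X,\cC')$.
If $\psi:\cB\to\cC$ is a chain map and $\cB$ is also exact off $Z$, then clearly
\begin{equation}\label{eqn: lift}
(\phi\circ\psi)_Z=\phi_Z\circ\psi_* .
\end{equation}

\begin{Def}\label{def: ch}
A matrix factorization $E$ is {\em supported on $Z$} if it is locally contractible on $X\setminus Z$.
In that case $\cC_E$ is exact off $Z$, and we set
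\[ \ch_Z(E):=\str_Z(\kappa(E))\in\HH^0_Z(X,(\Om_X,-dw)). \]
\end{Def}

This class is compatible with enlarging $Z$, and $\ch_X=\ch$.
It commutes with extension of $k$ and with pullback along affine morphisms of nonsingular varieties, because the cochain $R$ does.

When $w=0$, let $\rho$ be the operator which multiplies $p$-forms by $2^p$.
The superscripts $\pm$ will denote the eigenspaces of an involution.

\begin{Prop}\label{prop: rules}
Let $E$ be a matrix factorization of $w$ supported on $Z$.
\begin{enumerate}
\item $\ch(E^\vee)=\ch(E)^\vee$.
\item $\ch_Z(E\ot F)=\ch_Z(E)\wedge\ch(F)$ for a matrix factorization $F$ of any function.
\item $\ch_Z(E)=\ch_Z(E')+\ch_Z(E'')$ for an exact sequence $0\to E'\to E\to E''\to0$ of matrix factorizations supported on $Z$.
\item If $w=0$ and $\sigma$ exchanges the factors of $E\ot E$, then
\[ \ch_Z((E\ot E)^+)-\ch_Z((E\ot E)^-)=\rho\,\ch_Z(E). \]
\end{enumerate}
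\end{Prop}

\begin{proof}
Choose $\cA$-connections $\nabla$ on $E$ and $\nabla'$ on $F$.

(1) The curvature of the dual connection is minus the transpose of $R_\nabla$.
So $\ch(E^\vee)$ is represented by $\str\,e^{R_\nabla}=(\str\,e^{-R_\nabla})^\vee$.

(2) The product connection has curvature $R_\nabla\ot1+1\ot R_{\nabla'}$, and the two summands commute.
Hence $\kappa(E\ot F)$ is the product of $\kappa(E)$ and $\kappa(F)$ under $\cC_E\ot\cC_F\to\cC_{E\ot F}$.
Its unique lift to $\HH^0_Z$ must then be the product of the lift of $\kappa(E)$ with $\kappa(F)$.
Now use $\str(a\ot b)=\str(a)\,\str(b)$.

(3) Let $\cB\subset\cC_E$ consist of the forms with values in endomorphisms preserving $E'$.
It is the kernel of the surjection $\cC_E\to(\Om_X,-dw)\ot\cHom(E',E'')$, so it is exact off $Z$.
Choose the $\nabla_i$ to preserve $E'$.
Then $e^{-R}$ is a cocycle with values in $\cB$, and its class maps to $\kappa(E)$, $\kappa(E')$ and $\kappa(E'')$.
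On $\cB$ we have $\str_E=\str_{E'}+\str_{E''}$, so \eqref{eqn: lift} gives the claim.

(4) The product connection on $E\ot E$ commutes with $\sigma$.
So the two diagonal blocks of $\kappa(E\ot E)$ are $\kappa((E\ot E)^\pm)$.
By \eqref{eqn: lift} the left-hand side equals $\phi_Z(\kappa(E\ot E))$, where $\phi=\str(\sigma\circ\,\cdot\,)$.
The identity $\str(\sigma\circ(a\ot b))=\str(ab)$ says that $\phi=\str\circ m$, where $m:\cC_{E\ot E}\to\cC_E$ is the chain map $a\ot b\mapsto ab$.
Since $m(e^{-R_\nabla}\ot e^{-R_\nabla})=e^{-2R_\nabla}=\rho\,e^{-R_\nabla}$, we conclude by \eqref{eqn: lift} again.
\end{proof}

\subsection{Coherent complexes}\label{sub: coh}
Let $w=0$. We extend $\ch_Z$ in the usual way to $\ZZ/2$-graded complexes $M$ of coherent sheaves which are exact off $Z$.
A sheaf is viewed as a complex in even degree.

A {\em resolution} of $M$ is a surjective quasi-isomorphism $F\to M$ from a complex of vector bundles.
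To construct one, take a graded vector bundle $N$ surjecting onto $M$, and extend the surjection to a chain map from the free complex $F_0=N\oplus\delta N$.
Repeating this with the kernels gives an exact sequence of complexes $0\to F_n\to\dots\to F_0\to M\to0$, in which the $n$-th syzygy $F_n$ is locally free.
The total complex of $F_\bullet$ is a resolution.

An exact complex of vector bundles on a nonsingular variety is locally contractible.
Indeed, its sheaves of cycles are syzygies of arbitrarily high order, and so are locally free.
Thus a resolution $F$ of $M$ is supported on $Z$, and we put $\ch_Z(M):=\ch_Z(F)$.

If $F'$ is a second resolution, then a resolution of $F\times_MF'$ surjects onto $F$ and onto $F'$ with exact kernels.
These kernels have $\kappa=0$, so $\ch_Z(F)=\ch_Z(F')$ by Proposition~\ref{prop: rules}(3).
Given an exact sequence $0\to M'\to M\to M''\to0$, choose resolutions $F''\to M''$ and $F\to M\times_{M''}F''$.
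Then $F$ resolves $M$ and $\ker(F\to F'')$ resolves $M'$. Hence $\ch_Z$ is still additive.
Finally, Proposition~\ref{prop: rules}(2) gives $\ch_Z(M\ot N)=\ch_Z(M)\wedge\ch(N)$ for any graded vector bundle $N$.
In particular $\ch_Z(M[1])=-\ch_Z(M)$.

\section{Proofs of Theorems}

From now on $Z$ is proper over $k$.
By (T1) we may extend $k$ and treat the components of $X$ one at a time, so we assume that $k$ is algebraically closed.
Two lemmas, whose proofs depend on nothing in \S\S~\ref{sub: degen}--\ref{sub: pf main}, are postponed to \S~\ref{sub: lemmas}.

\subsection{Passage to cohomology sheaves}\label{sub: degen}
Let $M$ be as in \S~\ref{sub: coh}. The class $\ch_Z(M)$ lies in
\[ \HH^0_Z(X,(\Om_X,0))=\bigoplus_{p\equiv q \bmod 2}H^q_Z(X,\Omega^p_X). \]
Let $\bch_Z(M)$ be the sum of its components with $p=q$.
The other components do not contribute to $\int_X\ch_Z(M)\wedge\td(X)$.

\begin{Prop}\label{prop: degen}
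We have $\bch_Z(M)=\bch_Z(\cH^0(M))-\bch_Z(\cH^1(M))$.
\end{Prop}

\begin{proof}
We first show that
\begin{equation}\label{eqn: scale}
\bch_Z(M,\lambda\delta)=\bch_Z(M,\delta)\quad\text{for }\lambda\in k^\times .
\end{equation}
We may assume that $M$ is locally free.
Let $\cE^\bullet$ be $\cEnd(M)$ viewed as a two-periodic $\ZZ$-graded dg algebra.
Then $e^{-R}$ is a cocycle of total degree $0$ with values in $\bigoplus_p\Omega^p_X[p]\ot\cE^\bullet$.
Here $[\nabla_i,\delta]$ takes values in $\Omega^1_X\ot\cE^1$ and $\nabla_i-\nabla_j$ in $\Omega^1_X\ot\cE^0$.
The part $\bch_Z(M)$ is obtained from $\kappa(M)$ by the chain map $\cE^\bullet\to\cO_X$ which is $\str$ on $\cE^0$ and zero on the other $\cE^j$.
Multiplication by $\lambda^j$ on $\cE^j$ is an isomorphism from the dg algebra of $(M,\delta)$ to that of $(M,\lambda\delta)$.
It matches the two cochains $R$ and is the identity on $\cE^0$. So \eqref{eqn: scale} follows from \eqref{eqn: lift}.

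Now let $K=\ker\delta$, and consider the coherent complex
\[ \widetilde M:=K[t]+tM[t]\subset M[t],\qquad\text{with differential }t^{-1}\delta, \]
on $X\times\AAA^1$.
Its cycles are $K[t]$ and its boundaries are $(\delta M)[t]$, so it is exact off $Z\times\AAA^1$.
Its fiber $\widetilde M_\lambda$ at $t=\lambda\neq0$ is $(M,\lambda^{-1}\delta)$.
Its fiber at $0$ is $K\oplus M/K$, with differential the injection $M/K\to K$ induced by $\delta$.
Hence the projection $\widetilde M_0\to K/\delta M=\cH^*(M)$ is a surjective quasi-isomorphism.

Let $F$ be a resolution of $\widetilde M$.
Since $\widetilde M$ has no $k[t]$-torsion, each fiber $F_\lambda$ resolves $\widetilde M_\lambda$.
Passing to forms relative to $\AAA^1$ sends $\bch_{Z\times\AAA^1}(F)$ to an element of $\bigoplus_pH^p_Z(X,\Omega^p_X)\ot_kk[t]$.
By compatibility with pullback, the value of this polynomial at $\lambda\in k$ is $\bch_Z(\widetilde M_\lambda)$.
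By \eqref{eqn: scale} the value is $\bch_Z(M)$ for every $\lambda\ne0$. So the polynomial is constant, and $\bch_Z(M)=\bch_Z(\widetilde M_0)=\bch_Z(\cH^*(M))$.
\end{proof}

\subsection{The involution of $X\times X$}\label{sub: swap}
For a coherent sheaf $N$ supported on $Z$ put
\[ \varepsilon(N):=\chi(X,N)-(-1)^{\binom{n+1}{2}}\int_X\bch_Z(N)\wedge\td(X). \]
This is additive in $N$.
Let $V\subset Z$ be an integral closed subvariety of dimension $d$.
Let $G(V)$ be the Grothendieck group of coherent sheaves on $X$ supported on $V$, tensored with $\QQ$.
It is spanned by the classes $[\cO_W]$ of the integral closed subvarieties $W\subset V$.
The coefficient of $[\cO_V]$ is given by the length $\ell:G(V)\to\QQ$ at the generic point of $V$.

\begin{Prop}\label{prop: swap}
There is $y\in G(V)$ with $\ell(y)=2^{-d}$ and $\varepsilon(y)=\varepsilon(\cO_V)$.
\end{Prop}

\begin{proof}
Let $\sigma$ exchange the factors of $X\times X$, and let $\Delta$ be the diagonal.
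For a $\sigma$-equivariant coherent sheaf $M$ on $X\times X$ supported on $V\times V$, set
\begin{align*}
L(M)&:=\sum_i(-1)^i\,\tr\big(\sigma\mid H^i(X\times X,M)\big)\in\QQ,\\
T(M)&:=\sum_i(-1)^i\big([\cTor_i(M,\cO_\Delta)^+]-[\cTor_i(M,\cO_\Delta)^-]\big)\in G(V).
\end{align*}
Both are additive. Both change sign when $M$ is replaced by $M\ot\sgn$, the same sheaf with the action negated.
So they are defined on
\[ G^\sigma:=\big(\text{Grothendieck group of such }M\big)\ot\QQ\,\big/\,\big\langle[M]+[M\ot\sgn]\big\rangle . \]
By Lemma~\ref{lem: loc} there is $y\in G(V)$ such that $\Delta_*y=[\cO_V\boxtimes\cO_V]$ in $G^\sigma$.
We apply $L$ and $T$ to this equation.

By the K\"unneth formula, the cohomology of $\cO_V\boxtimes\cO_V$ is $H\ot H$ with $H=H^*(V,\cO_V)$.
The supertrace of the exchange on $H\ot H$ is the Euler characteristic of $H$. Thus $L$ gives
\begin{equation}\label{eqn: chi}
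\chi(X,y)=\chi(X,\cO_V).
\end{equation}

Let $I$ be the ideal of $\Delta$. For a sheaf $N$ on $X$ we have $\cTor_i(\Delta_*N,\cO_\Delta)=N\ot\bigwedge^i(I/I^2)$, and $\sigma$ acts on $I/I^2=\Omega^1_X$ by $-1$.
Hence $T(\Delta_*y)=y\ot\Theta$, where $\Theta$ is the bundle $\bigoplus_i\Omega^i_X$ of rank $2^n$, placed in even degree.
Next let $F$ be a finite locally free resolution of $\cO_V$.
Then $F\boxtimes F$ is an equivariant resolution of $\cO_V\boxtimes\cO_V$, and it restricts to $F\ot F$ on $\Delta$. Thus $T$ gives
\begin{equation}\label{eqn: T}
y\ot\Theta=\sum_i(-1)^i\big([\cH_i(F\ot F)^+]-[\cH_i(F\ot F)^-]\big).
\end{equation}

At the generic point of $V$ we may replace $F$ by the Koszul complex of a regular system of parameters, with generators $e_1,\dots,e_{n-d}$.
The homology of $F\ot F$ is then the exterior algebra over $k(V)$ on the elements $e_j\ot1-1\ot e_j$, so $\sigma$ acts on $\cH_i$ by $(-1)^i$.
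Applying $\ell$ to \eqref{eqn: T} gives $2^n\ell(y)=2^{n-d}$, that is, $\ell(y)=2^{-d}$.

Applying $\bch_Z$ to \eqref{eqn: T}, and using Propositions~\ref{prop: degen} and~\ref{prop: rules}(4), gives
\[ \bch_Z(y)\wedge\ch(\Theta)=\rho\,\bch_Z(\cO_V). \]
In terms of the Chern roots $a_j$ of $T_X$, that is, the formal eigenvalues of $-R_\nabla$, we have
\[ \ch(\Theta)\wedge\rho\,\td(X)=\prod_{j=1}^n(1+e^{-a_j})\frac{2a_j}{1-e^{-2a_j}}=2^n\,\td(X). \]
Since $\rho$ is multiplicative and acts on $n$-forms by $2^n$, it follows that
\[ \int_X\bch_Z(y)\wedge\td(X)=2^{-n}\int_X\rho\big(\bch_Z(\cO_V)\wedge\td(X)\big)=\int_X\bch_Z(\cO_V)\wedge\td(X). \]
Together with \eqref{eqn: chi}, this says that $\varepsilon(y)=\varepsilon(\cO_V)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm: per}}
The spectral sequence $H^p(X,\cH^q(E))\Rightarrow\HH^{p+q}(X,E)$ shows that the left-hand side is $\chi(X,\cH^0(E))-\chi(X,\cH^1(E))$.
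By Proposition~\ref{prop: degen}, the difference of the two sides is therefore $\varepsilon(\cH^0(E))-\varepsilon(\cH^1(E))$.
By additivity it is enough to prove that $\varepsilon(\cO_V)=0$ for every integral closed subvariety $V\subset Z$.

We argue by induction on $d=\dim V$. The case $d=0$ is Lemma~\ref{lem: point}.
Let $d>0$, and take $y$ as in Proposition~\ref{prop: swap}.
The class $y-2^{-d}[\cO_V]$ is a combination of classes $[\cO_W]$ with $\dim W<d$, so $\varepsilon$ vanishes on it. Hence
\[ \varepsilon(\cO_V)=\varepsilon(y)=2^{-d}\varepsilon(\cO_V), \]
which forces $\varepsilon(\cO_V)=0$. \qed

\subsection{Proof of Theorem \ref{thm: main}}\label{sub: pf main}
Trivialize a matrix factorization of $\pm w$ locally, and differentiate $\delta^2=\pm w$ along a vector field $v$.
This gives $[\delta,v(\delta)]=\pm v(w)$.
Near a point outside the critical locus $Z$ we can choose $v$ with $v(w)$ invertible.
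Hence $P^\vee$, and with it the complex $P^\vee\ot Q$, is supported on $Z$.
By Proposition~\ref{prop: rules}(1), $\ch_Z(P^\vee)$ is the unique lift of $\ch(P)^\vee$ to $\HH^0_Z(X,(\Om_X,dw))$.
So Proposition~\ref{prop: rules}(2) reads
\[ \ch_Z(P^\vee\ot Q)=\ch(P)^\vee\wedge\ch(Q)\quad\text{in }\HH^0_Z(X,(\Om_X,0)). \]
Theorem~\ref{thm: per} for $E=P^\vee\ot Q$ is now exactly \eqref{eqn: main}. \qed

\subsection{Two lemmas}\label{sub: lemmas}

\subsubsection{Localization}
We keep the notation of \S~\ref{sub: swap}.

\begin{lemma}\label{lem: loc}
The map $\Delta_*:G(V)\to G^\sigma$ is surjective.
\end{lemma}

\begin{proof}
Let $W\subset V\times V$ be a reduced invariant closed subscheme.
We show by noetherian induction on $W$ that every equivariant sheaf $M$ supported on $W$ has its class in the image.
Filtering by powers of the ideal of $W$, we may assume that $M$ is an $\cO_W$-module.
If $W\subset\Delta$, then $M$ is a sheaf on $X$ with an involution, and $[M]=\Delta_*([M^+]-[M^-])$.

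Otherwise choose a component $W_1$ of $W$ which is not contained in $\Delta$.
There is a nonempty invariant open set $U\subset W$ with a unit $f$ on $U$ such that $\sigma^*f=-f$.
Indeed, if $\sigma W_1\ne W_1$, take $f=1$ generically on $W_1$ and $f=-1$ generically on $\sigma W_1$.
If $\sigma W_1=W_1$, then $\sigma$ moves some $g\in k(W_1)$, and we take $f=g-\sigma^*g$.

Multiplication by $f$ is an equivariant isomorphism $M|_U\to(M\ot\sgn)|_U$.
Let $N\subset M\oplus(M\ot\sgn)$ consist of the sections whose restrictions to $U$ lie in its graph.
This is an equivariant coherent subsheaf, and both of its projections are isomorphisms over $U$.
Hence $2[M]=[M]-[M\ot\sgn]$ is a combination of classes of sheaves supported on $W\setminus U$, and the induction hypothesis applies.
\end{proof}

\subsubsection{The class of a point}

\begin{lemma}\label{lem: point}
For a closed point $x\in Z$ we have $\varepsilon(\cO_x)=0$.
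\end{lemma}

\begin{proof}
By (T1) we may take $Z=\{x\}$.
Since $H^p_x(X,\Omega^p_X)=0$ for $p\neq n$, the Todd class plays no role, and the claim is that $\int_X\ch_x(\cO_x)=(-1)^{\binom{n+1}{2}}$.
Local coordinates give an \'etale map from an affine neighborhood of $x$ to $\PP^n$, under which $x$ is the only preimage of $[1:0:\dots:0]$.
By (T2) and compatibility with pullback, we may assume that $X=\PP^n$ and that $x$ is this point. By (T1) we may then forget the support.

The Koszul resolution gives $\ch(\cO_x)=(1-\ch\,\cO(-1))^n$.
On $\{x_i\ne0\}$, let $\nabla_i$ be the connection on $\cO(-1)$ for which $1/x_i$ is flat.
Then $R_{ij}=\nabla_i-\nabla_j=-d\log(x_j/x_i)$, and $\ch(\cO_x)$ is represented by $(1-e^{-R})^n=R^n$.
The only component of this cocycle is
\[ (-1)^{\binom n2}R_{01}\wedge R_{12}\wedge\dots\wedge R_{n-1,n}=(-1)^{\binom n2+n}\,\frac{dz_1}{z_1}\wedge\dots\wedge\frac{dz_n}{z_n}. \]
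By (T3) its trace is $(-1)^{\binom{n+1}{2}}$.
\end{proof}

\end{document}
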